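# Absence of first-order transitions in 1+1-dimensional growth processes with power-law forces between domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an attraction of order $r^{-\sigma}$ between domain walls at distance $r$ cannot produce a first-order transition into an absorbing state if $\sigma>1$, whatever its amplitude. The theorem covers monotone, reflection-symmetric processes on $\mathbb Z$ in which particles die spontaneously, are born next to other particles, and have rates depending on the distances to the nearest particles. The stationary density of such a process is a continuous function of the rates, and whenever it is positive, a single particle survives with positive probability. For this class, the result makes Hinrichsen's impossibility argument rigorous and extends it from exponential to algebraic forces. As examples we treat the long-range contact process of Ginelli *et al.*, whose transition was predicted to be continuous for $\sigma>1$, and a cooperative process with a discontinuous mean-field transition.

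## I. Introduction

A fluctuating active phase keeps producing empty islands. If its density is to stay positive at the transition point, something has to remove them. In one dimension there is no curvature, so this task falls to the force between the two walls of an island.

Hinrichsen [1] argued that an exponentially decaying force is too weak, and that simple 1+1-dimensional models therefore have no first-order transitions. His argument is phenomenological. It assumes that walls are localized and diffuse, and it replaces the width of an island by a Markov chain. Some restriction on the dynamics is necessary, since the automaton of Gács [2] has several stable fluctuating phases in one dimension.

The argument has mainly been tested numerically. For the triplet creation process with diffusion [3], later simulations favor a continuous transition [4], while a recent preprint argues for a discontinuous one at fast diffusion [5]. Ginelli *et al.* [6] introduced a contact process whose walls attract each other with a force proportional to $r^{-\sigma}$. Mean-field theory and simulations led them to predict a continuous transition for $\sigma>1$ and a first-order transition for $\sigma<1$.

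Rigorous results concern mostly the survival of finite seeds. Extinction at the critical point is known for the contact process [7], for finite-range attractive spin systems [8], and for $k$-particle creation without diffusion [9]. This alone does not exclude a jump of the stationary density. For additive processes, duality relates the two questions [7,10]. For attractive nearest-neighbor systems, Gray [11] proved exponential relaxation away from the critical point and identified two definitions of that point. None of these results covers the process of Ref. [6], which has infinite range and is not additive.

Here we prove continuity of the density for all $\sigma>1$, in a class containing that process. We make no assumption on the motion of walls or on correlations in the active phase. Instead we show that a positive density by itself forces a free wall to behave like a random walk on large scales. If this walk has no drift, the force is negligible and empty islands destroy the active phase. If it has a drift, the active phase survives small changes of the rates.

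Section II defines the models and states the theorem. Section III treats empty islands and Sec. IV the free wall. The proof is completed in Sec. V, and Secs. VI and VII give examples.

## II. Interacting domain walls

**The class of models**

A configuration is a set of occupied sites in $\mathbb Z$. For a given site, let $l,r\in\{1,2,\dots,\infty\}$ be the distances to the nearest particles strictly to its left and right. An empty site is filled at rate $\beta(l,r)$, and a particle dies at rate $\delta(l,r)$. We assume:

- **(A1)** The rates are bounded and symmetric in $l,r$, and $\beta(l,r)=0$ unless $l=1$ or $r=1$.
- **(A2)** In each argument, $\beta$ is nonincreasing and $\delta$ is nondecreasing.
- **(A3)** Walls can advance and the bulk fluctuates: $\kappa=\min\{\beta(1,\infty),\delta(1,1)\}>0$.
- **(A4)** For some $\sigma>1$, the force across an empty island satisfies
$$F(r)=\beta(1,r)-\beta(1,\infty)+\sup_l\,[\delta(l,\infty)-\delta(l,r)]=O(r^{-\sigma}).$$

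Let $\rho$ be the limiting density of the process started from the full lattice.

**Theorem.** *Assume (A1)–(A4).*

*(a) If rates $(\beta_n,\delta_n)$ satisfy (A1) and (A2) and converge uniformly to $(\beta,\delta)$, then their densities converge to $\rho$.*

*(b) If $\rho>0$, the process started from one particle survives forever with positive probability.*

Part (a) excludes any jump of the density. Part (b) excludes a coexistence region in which an active phase exists but the empty lattice is stable against finite seeds.

**Graphical construction**

Let $B$ bound the rates. Give each site two independent Poisson processes of unit intensity on $\mathbb R\times[0,B]$, called birth and death marks. A birth mark $(t,u)$ fills the site if $u\le\beta(l,r)$. A death mark empties it if $u\le\delta(l,r)$.

For a finite set $I$, this defines the state $\Phi_{s,t}I$ at time $t$ of the process started from $I$ at time $s$. For infinite $I$, put $\Phi_{s,t}I=\bigcup_n\Phi_{s,t}(I\cap[-n,n])$. The limit obeys the same rules, since the state of a site and its distances $l,r$ are eventually constant in $n$. We call $t\mapsto\Phi_{s,t}I$ a *solution*.

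By (A2), solutions increase with $I$. They also increase when birth marks are added or death marks are removed. For this order on the marks we have Harris' inequality: two increasing functions, or two decreasing ones, are positively correlated [12].

Define
$$\xi^s_t=\Phi_{s,t}\mathbb Z,\qquad \bar\xi_t=\bigcap_{s\le t}\xi^s_t,\qquad V(n)=P\big(\bar\xi_0\cap(0,n)=\emptyset\big).$$
Then $\rho=P(0\in\bar\xi_0)$, and $V(n)>0$ for every $n$ because $\delta(1,1)>0$.

If $\rho>0$, spatial ergodicity gives $V(n)\to0$, and $\bar\xi$ is itself a solution. To see the latter, note that $\bar\xi_s$ has particles arbitrarily far out on both sides which receive no mark during $[s,t]$. Between two of them the evolution is autonomous, and there $\xi^u_s=\bar\xi_s$ for all sufficiently negative $u$.

Below, $c$ and $C$ denote positive constants depending only on the rates.

**Screening**

A *path* of a solution $\eta$ is a right-continuous, integer-valued step function with finitely many jumps, all of size one. We require that $\eta$ occupies the current site throughout the closure of each interval of constancy. By tracing births backwards, one sees that every particle is the endpoint of a path starting at any given earlier time.

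**Lemma 1.** *Let $\eta,\zeta$ be solutions on $[s,t]$. Let $\gamma$ be a path of $\eta$, or its leftmost particle, or $-\infty$. Let $\gamma'$ be a path of $\eta$, or its rightmost particle, or $+\infty$. Extreme particles, if used, must exist throughout. Then*
$$\zeta_s\cap[\gamma_s,\gamma'_s]\subset\eta_s\quad\Longrightarrow\quad\zeta_t\cap[\gamma_t,\gamma'_t]\subset\eta_t .$$
*This remains true if $\zeta$ uses different marks outside $[\gamma,\gamma']$.*

*Proof.* We may take $\zeta$ finite, so that only finitely many marks and boundary moves matter. A boundary move adds at most one site to the interval, and that site belongs to $\eta$. At an interior site, the distances $l,r$ are no larger in $\eta$ than in $\zeta$, because the finite endpoints belong to $\eta$. A mark there preserves the inclusion by (A2). A mark at an endpoint either leaves it in $\eta$ or removes it from the interval. ∎

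The *free walls* are
$$R^{b,s}_t=\max\Phi_{s,t}(-\infty,b],\qquad L^{a,s}_t=\min\Phi_{s,t}[a,\infty).$$
Lemma 1 gives two identities familiar from nearest-neighbor systems [11,13]. The first is
$$\Phi_{s,t}(-\infty,b]=\xi^s_t\cap(-\infty,R^{b,s}_t]. \tag{1}$$
The second holds if $L^{a,s}<R^{b,s}$ throughout $[s,t]$:
$$\Phi_{s,t}[a,b]=\xi^s_t\cap[L^{a,s}_t,R^{b,s}_t]\neq\emptyset. \tag{2}$$
Indeed, take $\eta=\Phi_{s,\cdot}[a,b]$, and let $\zeta$ start from $\mathbb Z$ or from either half-line. Lemma 1 then gives the equality in (2) as long as $\eta$ is nonempty. Extinction can occur only from a single particle, and then the two walls coincide.

**Restarting a wall**

Write
$$R_t=R^{0,0}_t,\qquad M_t=\max_{s\le t}R_s,\qquad w(t)=EM_t .$$
The wall advances by unit steps at a bounded rate. It cannot retreat past an initially occupied site that has no death mark. Thus $R_t$ and $M_t$ are integrable, and $w$ is continuous.

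Filling all sites behind the wall at a stopping time $\tau$, as in Ref. [13], gives
$$R_{\tau+t}-R_\tau\le R'_t\quad\text{for all }t\ge0, \tag{3}$$
where $R'$ is a copy of $R$ independent of the past. Hence $w$ is subadditive, and $P(M_t\ge i+j)\le P(M_t\ge i)P(M_t\ge j)$ for integers $i,j\ge0$. With Markov's inequality this yields
$$P\big(M_t\ge j\lceil 2w(t)\rceil\big)\le2^{-j}. \tag{4}$$

There is also a lower bound. For $\rho>0$ let
$$\bar R_t=\max\Phi_{0,t}\big(\bar\xi_0\cap(-\infty,0]\big)\le R_t .$$

**Lemma 2.** *Let $\rho>0$ and $\eta_t=\Phi_{0,t}(-\infty,0]$. Let $\tau$ be a bounded stopping time of the process $R$. Given $(R_s)_{s\le\tau}$, the shifted configuration $\eta_\tau-R_\tau$ stochastically dominates $\bar\xi_0\cap(-\infty,0]$. Consequently $R_{\tau+\cdot}-R_\tau$ conditionally dominates $\bar R$.*

For contact processes, such bounds come from conditioning on an extremal path [14]. In our setting this conditioning biases the marks on the other side of the path. We show that the bias has the favorable sign.

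*Proof.* First let $\tau=t$ be deterministic. Let $Z\ge0$ be a bounded function of $(R_s)_{s\le t}$, and let $U\ge0$ be an increasing local function of configurations.

Divide $[0,t]$ into $n$ equal parts, and consider the paths of $\eta$ on $[0,t]$ that jump only at interior division points. Such paths exist, are bounded above, and are closed under pointwise maxima. So there is a rightmost one, $\Gamma$. The jumps of a path to $R_t$ can be slightly delayed, so $P(\Gamma_t=R_t)\to1$ as $n\to\infty$.

Fix one of the countably many possible values $\gamma$ of $\Gamma$. Let $\omega^+$ consist of the marks strictly to its right during $[0,t]$, and let $\omega^-$ be all other marks. The event $I$ that $\gamma$ is a path of $\eta$ is increasing. On $I$, the history of $\eta$ on and to the right of $\gamma$ is determined by $\omega^+$. Therefore
$$Z\,\mathbf 1\{\Gamma=\gamma,\ \gamma_t=R_t\}=g(\omega^+)\,\mathbf 1_I$$
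for some $g\ge0$.

Construct a stationary solution $\bar\xi'$ from $\omega^-$ and an independent copy of $\omega^+$, and set
$$U'=U\big((\bar\xi'_t-\gamma_t)\cap(-\infty,0]\big).$$
By Lemma 1, $U(\eta_t-\gamma_t)\ge U'$ on $I$. The variable $U'$ is increasing and independent of $\omega^+$. Harris' inequality, applied conditionally on $\omega^+$, gives
$$E[g\mathbf 1_IU']\ge E[g\mathbf 1_I]\;EU\big(\bar\xi_0\cap(-\infty,0]\big).$$
Sum over $\gamma$ and let $n\to\infty$. For general $\tau$, approximate from above by stopping times with finitely many values and use right-continuity. ∎

## III. Instability of fluctuating domains

**Removing the force**

We first compare the walls of an empty island with free walls.

**Lemma 3.** *Let $m\ge d\ge3$ be integers, let $T\ge0$, and put*
$$A_0=\max(d+M_T,\;m+R_T),\qquad \chi^2=e^{TF(d-1)^2/\kappa}-1 .$$
*There is an integer random variable $A\ge d$ such that, for all $a,b\ge d$,*
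$$P\big(\Phi_{0,T}(\mathbb Z\setminus(-a,b))\cap(-m,m)=\emptyset\big)\ge P(A\le a)\,P(A\le b), \tag{5}$$
$$|P(A>a)-P(A_0>a)|\le\chi\,P(A_0>a)^{1/2}. \tag{6}$$

*Proof.* Start an auxiliary process from $(-\infty,-a]$. Update only the sites $x\le-d+1$, and compute their rates as if the origin were occupied. Stop if site $-d+1$ is filled. Let $E_a$ be the event that the process is not stopped by time $T$ and then has no particle to the right of $-m$. The probability $P(E_a)$ increases to one with $a$. Define $A$ by $P(A\le a)=P(E_a)$ for $a\ge d$.

The mirror event $E'_b$ uses only marks at positive sites, so it is independent of $E_a$. On $E_a\cap E'_b$, condition (A2) keeps the true solution inside the union of the two auxiliary ones. This proves (5).

The auxiliary process differs from the free process started from $(-\infty,-a]$ in two rates only. These govern the death of the rightmost particle and the birth immediately to its right. The absolute differences add up to at most $F(d-1)$, and both free rates are at least $\kappa$.

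For a finite initial set, let $\mathcal Z$ be the likelihood ratio of the two stopped jump processes. Denote the free rates by $q$ and the auxiliary rates by $\hat q$. Then $\mathcal Z^2$ equals the likelihood ratio for rates $\hat q^2/q$, multiplied by $\exp\int\sum(\hat q-q)^2/q\,dt$. Thus $E(\mathcal Z-1)^2\le\chi^2$.

Apply the Cauchy–Schwarz inequality to $E[(\mathcal Z-1)\mathbf 1_{E_a^c}]$, and let the initial set increase to $(-\infty,-a]$. For the free process, $E_a$ has probability $P(A_0\le a)$. This proves (6). ∎

Since $A_0\le m+M_T$, we can sum (6) over $a$ with the help of (4). For every function $f$ that is 1-Lipschitz on $[d,\infty)$, we obtain
$$|Ef(A)-Ef(A_0)|\le\chi\,\big(m+8w(T)+4\big). \tag{7}$$

**A criterion for disintegration**

The next lemma is a Lyapunov criterion of the kind used to prove recurrence of random walks [15]. A prime denotes an independent copy.

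**Lemma 4.** *Suppose that for every large $m$ one can choose $d$ and $T$ in Lemma 3 so that*
$$E\sqrt{A+A'}<\sqrt{2m-1}. \tag{8}$$
*Then $\rho=0$.*

*Proof.* Suppose $\rho>0$. Condition on $\bar\xi_0$ and apply (5) to its empty island around the origin. With $A,A'$ independent of $\bar\xi_0$, stationarity gives
$$V(2m-1)\ge V(2m)\ge P\big(\bar\xi_0\cap(-A,A')=\emptyset\big)=EV(A+A').$$
For $\varepsilon>0$, the function $V(n)+\varepsilon\sqrt n$ attains its minimum. By (8), its values at $2m-1$ and $2m$ strictly exceed its mean at $A+A'$ when $m$ is large. The minimum is therefore attained at some $n\le n_0$, where $n_0$ does not depend on $\varepsilon$.

Letting $\varepsilon\to0$ gives $V(n)\ge V(n_0)>0$ for all $n$. This contradicts $V(n)\to0$. ∎

**Lemma 5.** *If $\rho>0$, then $ER_t\ge0$ for all $t$, $w(t)\to\infty$, and*
$$P\Big(\max_{s\le t}|R_s|\ge x\,w(t)\Big)\le5/x\qquad(x,t>0). \tag{9}$$

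*Proof.* Suppose some $ER_t$ is negative. By (3), $ER_T\le-2$ for some $T$. Keep $T$ fixed, take $d=\lceil m/2\rceil$, and let $m\to\infty$. Then $EA_0-m\to ER_T$ and $m\chi\to0$. By (7), $E(A+A')<2m-1$ for large $m$. Jensen's inequality gives (8), a contradiction.

Hence $ER_t^-\le ER_t^+\le w$, where $w=w(t)$. For $x\ge4$, apply (3) at the first time that $R\le-xw$:
$$\tfrac12P\Big(\min_{s\le t}R_s\le-xw\Big)\le P(R_t\le-xw/2)\le2/x .$$
Together with Markov's inequality for $M_t$, this proves (9).

If $w$ were bounded, (9) would make the trajectory of $R$ almost surely bounded. This is impossible. For each $n$, the conditional probability of $n$ consecutive forward steps in the next unit of time is bounded away from zero. ∎

## IV. The free wall is a random walk

Throughout this section $\rho>0$.

**Loss of memory**

The main step is to show that the bulk forgets its initial state in the entire region explored by a wall.

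**Lemma 6.** *For every fixed $K$,*
$$P\big(\xi^0_T=\bar\xi_T\text{ on }[-Kw(T),Kw(T)]\big)\to1\qquad(T\to\infty).$$

*Proof.* Fix an integer $k$, and put $\tau=T/(2k)$ and $\ell=\lfloor w(\tau)/8\rfloor$. By subadditivity, $\ell\ge w(T)/(16k)-1$. Let $T$ be large.

*Step 1: free walls meet.* Let $H_s$ be the event that $L^{2\ell,s}_t\le R^{-2\ell,s}_t$ for some $t\in[s,s+2\tau]$. While these walls are at distance at least three, their solutions use marks at disjoint sites. So they evolve independently until the distance equals two.

For independent copies $R,R'$, let $S=\max_{t\le\tau}(R_t+R'_t)$. Evaluating the sum at the time of the maximum of $R$, and using $ER'_t\ge0$, gives $ES\ge w(\tau)$. By (4), $ES^2\le Cw(\tau)^2$. The Paley–Zygmund inequality then gives $P(S\ge4\ell)\ge c$. From distance two, a single birth joins the walls within unit time with probability at least $c$. Hence $P(H_s)\ge c_0>0$, where $c_0$ does not depend on $k$.

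*Step 2: the stationary solution has outward paths.* Let $D$ be the event that no path of $\bar\xi$ leads from $[0,\infty)$ at time $s$ to $(-\infty,\ell]$ at time $T$. Let $D'$ be its mirror image. Both events are decreasing, and they have equal probability.

If both occur, $\bar\xi_T$ has no particle in $[-\ell,\ell]$. Harris' inequality therefore gives $P(D)\le V(2\ell)^{1/2}$, as in the square-root trick of percolation theory. After translation, we find that outside an event of probability $2V(2\ell)^{1/2}$ there are paths $\gamma,\gamma'$ of $\bar\xi$ with
$$\gamma_s\ge-2\ell,\quad\gamma_T\le-\ell,\qquad\gamma'_s\le2\ell,\quad\gamma'_T\ge\ell .$$

*Step 3: coupling.* Suppose these paths exist. Apply Lemma 1 to $\eta=\bar\xi$ and $\zeta=\Phi_{s,\cdot}(-\infty,-2\ell]$ on $[\gamma,\infty)$, and then apply its mirror image. By (1),
$$\xi^s_t\cap[\gamma_t,R^{-2\ell,s}_t]\subset\bar\xi_t,\qquad\xi^s_t\cap[L^{2\ell,s}_t,\gamma'_t]\subset\bar\xi_t .$$
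When the free walls meet, these two intervals cover $[\gamma_t,\gamma'_t]$. By Lemma 1, the inclusion on $[\gamma,\gamma']$ then persists until time $T$. Since $\bar\xi_T\subset\xi^0_T\subset\xi^s_T$, we obtain $\xi^0_T=\bar\xi_T$ on $[-\ell,\ell]$.

The events $H_s$ for $s=0,2\tau,\dots,2(k-1)\tau$ are independent. Therefore
$$P\big(\xi^0_T\ne\bar\xi_T\text{ somewhere in }[-\ell,\ell]\big)\le(1-c_0)^k+2k\,V(2\ell)^{1/2}.$$
Cover the window by at most $C(K+1)k$ translates of $[-\ell,\ell]$. Let $T\to\infty$, and then $k\to\infty$. ∎

**Independence of increments**

We can now show that the upper bound (3) and the lower bound of Lemma 2 agree on the scale $w$.

**Lemma 7.** *As $T\to\infty$:*

*(a) $\limsup P(\min_{t\le T}\bar R_t\le-xw(T))\le C/x$ for every $x>0$.*

*(b) The Lévy distance between the laws of $\bar R_t/w(T)$ and $R_t/w(T)$ tends to zero, uniformly in $t\le T$.*

*Proof.* Fix $x\ge1$ and $0<\theta\le1$. Choose $s\le T$ with $w(s)=\theta w(T)$, and set
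$$b=-\lceil xw(s)\rceil,\qquad a=b-\lceil4xw(T)\rceil .$$
Consider the walls $L^{a,-s}$ and $R^{b,-s}$. By (9), with probability at least $1-C/x$ both move by less than $2xw(T)$ during $[-s,T]$, and $R^{b,-s}_0\le0$.

On this event (2) applies, and $\Phi_{-s,0}[a,b]\subset[-8xw(T),0]$ for large $T$. By Lemma 6, this set also lies in $\bar\xi_0$, except with probability $o(1)$. So, with probability at least $1-C/x-o(1)$,
$$\bar R_t\ge R^{b,-s}_t\ge-4xw(T)\qquad(0\le t\le T).$$
This proves (a).

The middle term has the law of $R_{t+s}+b$. By Lemma 2 and (a), $R_{t+s}\ge R_t-xw(s)$ except with probability $C/x+o(1)$. Thus, uniformly in $y$ and in $t\le T$,
$$P\big(\bar R_t\ge y-3x\theta w(T)\big)\ge P(R_t\ge y)-C/x-o(1).$$
Take $x$ large and then $\theta$ small. Since $\bar R_t\le R_t$, (b) follows. ∎

By (9), the family $R_T/w(T)$ is tight. Call $X$ a *limit step* if $R_T/w(T)$ converges to $X$ in law along some sequence $T\to\infty$.

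**Lemma 8.** *Along such a sequence and for each fixed $n$, the vector $(R_{jT}/w(T))_{j\le n}$ converges in law to a random walk with independent steps distributed as $X$. Moreover,*
$$0\le EX\le1,\qquad EX^+\ge c,$$
*where $c>0$ is the same for all limit steps.*

*Proof.* Given $(R_s)_{s\le jT}$, the law of $R_{(j+1)T}-R_{jT}$ lies stochastically between those of $\bar R_T$ and $R_T$. After division by $w=w(T)$, both converge to the law of $X$, by Lemma 7. This proves the first statement.

By (4), $ER_T^+/w\to EX^+\le1$. Fatou's lemma and $ER_T\ge0$ give $EX\ge0$.

Let $g=\lceil w/2\rceil$. By (4) and the Paley–Zygmund inequality, $P(M_T\ge g)\ge c$. Lemma 2, applied at the hitting time of $g$, gives
$$ER_T^+\ge c\inf_{t\le T}E(g+\bar R_t)^+ .$$
By Lemma 7(b) and (4), replacing $\bar R_t$ by $R_t$ costs only $o(w)$. Finally, $E(g+R_t)^+\ge g$ because $ER_t\ge0$. ∎

## V. Proof of the theorem

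**A wall without drift is impossible**

**Lemma 9.** *If $\rho>0$, some limit step has positive mean.*

*Proof.* Suppose that every limit step has mean zero.

*Step 1: the force is negligible.* The Marcinkiewicz–Zygmund inequality for independent centered variables gives
$$E\Big|\sum_{i\le n}X_i\Big|\ge c\,E\Big(\sum_{i\le n}X_i^2\Big)^{1/2}\ge c\sqrt n\,E|X| .$$
Since $w(nT)\ge ER_{nT}^+$, Lemma 8 implies
$$\liminf_{T\to\infty}\frac{w(nT)}{w(T)}\ge c\sqrt n\qquad\text{for every }n .$$
Iterating this with a large fixed $n$ shows that $w(T)\ge T^{1/2-\varepsilon}$ for every $\varepsilon>0$ and all large $T$. Because $\sigma>1$, it follows that $Tw(T)^{-2\sigma}\to0$. In Lemma 3 we therefore have
$$\chi\to0\quad\text{if }T\to\infty\text{ and }d\ge w(T). \tag{10}$$

*Step 2: the wall makes no macroscopic jumps.* Put $w=w(T)$, $m=d=\lceil w\rceil$, and $a=d+\lceil4w\rceil$. By (5), (6) and (10), the following holds for large $T$ and any given $t\le T$. If $(x-a,x+a)$ is empty, then $(x-d,x+d)$ is empty a time $t$ later with probability at least $1/4$.

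Suppose $R$ jumps down by at least $2a$ from a site $y$. By (1), the interval $(y-2a,y)$ is then empty in $\xi^0$, and hence in $\bar\xi$. Stop at the first such jump with $|y|\le Kw$. If it occurs before time $T$, then with conditional probability at least $1/4$, one of $C(K+1)$ fixed intervals $(jd,(j+1)d)$ is empty in $\bar\xi_T$.

Using (9) for $|y|>Kw$, we get
$$P(R\text{ jumps down by at least }2a\text{ before time }T)\le C(K+1)V(d)+5/K .$$
Since $K$ is arbitrary, this probability tends to zero.

*Step 3: limit steps have exponential tails.* By Lemma 7(a), choose $x_0$ such that $P(\min_{t\le T}\bar R_t\le-x_0w)\le1/2$ for large $T$. Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $R\le R_{\tau_j}-x_0w$. Lemma 2 gives $P(\tau_j\le T)\le2^{-j}$.

By Step 2, all overshoots before time $T$ are smaller than $2a\le12w$, with probability tending to one. Every limit step therefore satisfies
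$$P\big(X<-j(x_0+12)\big)\le2^{-j}.$$
The upper tail is controlled by (4).

*Step 4: the active phase disintegrates.* Fix a small $\theta>0$. For large $m$, take $d=\lceil m/2\rceil$ and choose $T$ with $w(T)=\theta m$. By (7) and (10),
$$E\sqrt{\frac{A+A'}{2m}}=E\sqrt{\frac{A_0+A'_0}{2m}}+o(1).$$
Pass to any subsequence along which $(R_T,M_T)/w(T)$ converges in law to a pair $(X,Y)$. Then $A_0/m$ converges in law to $1+\theta W$, where
$$W=X+\Big(Y-X-\frac1{2\theta}\Big)^+ ,$$
and it is uniformly integrable by (4).

The variables $X$ and $Y$ have uniform exponential tails. Also $EX=0$ and $EX^2\ge(EX^+)^2\ge c$. For small $\theta$ it follows, uniformly over subsequences, that
$$EW\le C\theta^2,\qquad\operatorname{Var}W\ge c,\qquad E|W|^3\le C .$$
The inequality $\sqrt{1+z}\le1+z/2-z^2/8+z^3/16$, valid for $z\ge-1$, now gives
$$E\sqrt{1+\tfrac\theta2(W+W')}\le1-c\theta^2+C\theta^3 .$$
The right side is less than one for a small fixed $\theta$. Thus (8) holds for all large $m$, and Lemma 4 gives $\rho=0$, a contradiction. ∎

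**A wall with drift stabilizes the active phase**

Following the strategy of Ref. [7], we turn the drift into a condition on a finite space-time box. For integers $K,\Lambda$ and a time $\Theta$, let $G$ be the following event:

- The solutions started from $[-\Lambda,\Lambda]$ at time $0$ and from $[-2\Lambda,2\Lambda]$ at time $\Theta$ both stay in $[-K\Lambda,K\Lambda]$ until time $2\Theta$.
- At time $2\Theta$, the first solution is nonempty and contains the second.

Although the rates have infinite range, $G$ depends only on the marks in $[-K\Lambda-1,K\Lambda+1]\times[0,2\Theta]$.

**Lemma 10.** *If $\rho>0$, there is a $K$ such that, for every $\varepsilon>0$, some $\Lambda$ and $\Theta$ satisfy*
$$P(G)>1-\varepsilon,\qquad P\big(G,\ 0\in\Phi_{0,2\Theta}[-\Lambda,\Lambda]\big)>\rho-\varepsilon. \tag{11}$$

*Proof.* Take a limit step with mean $\mu>0$. With $w=w(T)$, set
$$\Theta=nT,\qquad\Lambda=\lceil n\mu w/2\rceil,\qquad K=\lceil2+6/\mu\rceil .$$
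Let $T\to\infty$ along the corresponding sequence, and then let $n\to\infty$. Each of the following events has probability tending to one.

1. $M_{2\Theta}\le3nw\le6\Lambda/\mu$. By (3), $M_{2\Theta}$ is bounded by a sum of $2n$ independent copies of $M_T$. Now use (4) and Chebyshev's inequality.
2. $R_{2\Theta}\ge\frac{15}4\Lambda$, $R_\Theta\le\frac94\Lambda$, and $R_{jT}\ge-\Lambda/2$ for all $j\le2n$. This follows from Lemma 8 and the strong law of large numbers.
3. $R_t>-\Lambda$ for all $t\le2\Theta$. If item 2 holds, a visit to $(-\infty,-\Lambda]$ must be followed by a recovery of $\Lambda/2$ within time $T$. By (3), this has probability at most $2w/\Lambda=O(1/n)$.
4. $\xi^\Theta_{2\Theta}=\xi^0_{2\Theta}=\bar\xi_{2\Theta}$ on $[-5\Lambda,5\Lambda]$, by Lemma 6.

Apply items 1–3, translated and reflected, to the four walls of the two solutions. Item 1 gives the confinement. By (2), the first solution is nonempty at time $2\Theta$ and agrees with $\xi^0_{2\Theta}$ on $[-\frac{19}4\Lambda,\frac{19}4\Lambda]$. The second is contained in $\xi^\Theta_{2\Theta}\cap[-\frac{17}4\Lambda,\frac{17}4\Lambda]$. Item 4 now gives $G$, and shows that the first solution agrees with $\bar\xi_{2\Theta}$ at the origin. ∎

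**Survival and continuity**

Let $\rho>0$. For $i+j$ even, call $(i,j)$ open if the translate of $G$ by $(i\Lambda,j\Theta)$ occurs. The range of dependence of this field is bounded in terms of $K$ alone.

By the theorem of Liggett, Schonmann and Stacey [16], a field with fixed range of dependence and marginals above $1-\varepsilon$ dominates an independent field whose density tends to one as $\varepsilon\to0$. Consider oriented percolation with edges $(i,j)\to(i\pm1,j+1)$. By the usual contour estimate, $(0,0)$ lies on an open path that is infinite in both time directions with probability at least $1-\varepsilon'$, where $\varepsilon'\to0$ as $\varepsilon\to0$.

Write $I_i=[(i-1)\Lambda,(i+1)\Lambda]$. If $(i,j)$ is open, monotonicity gives
$$\Phi_{j\Theta,t}I_i\supset\Phi_{(j+1)\Theta,t}I_{i\pm1}\qquad\text{for all }t\ge(j+2)\Theta. \tag{12}$$
Chaining (12) along a forward open path shows that the solution started from $I_0$ survives. One particle fills $I_0$ with positive probability, so part (b) of the theorem follows.

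Chaining (12) along a backward open path gives $\Phi_{0,2\Theta}I_0\subset\xi^{-j\Theta}_{2\Theta}$ for every $j\ge0$, and hence $\Phi_{0,2\Theta}I_0\subset\bar\xi_{2\Theta}$. So any rates obeying (A1), (A2) and the two inequalities (11) have density at least $\rho-\varepsilon-\varepsilon'$.

The probabilities in (11) are continuous in the rates. They involve a Poisson number of marks, and a uniformly small change of the rates is unlikely to alter the effect of any of them. Thus (11) holds for $(\beta_n,\delta_n)$ when $n$ is large, and the corresponding densities satisfy $\liminf\rho_n\ge\rho$. This bound is trivial if $\rho=0$.

For the opposite bound, note that $\rho=\inf_tP(0\in\xi^0_t)$. Each of these probabilities is continuous in the rates, because the nearest sites without marks on either side of the origin reduce it to a finite computation. Hence $\limsup\rho_n\le\rho$, which proves part (a). ∎

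## VI. The long-range contact process

Ginelli *et al.* [6] proposed the following description of nonequilibrium wetting. Particles die at rate one, and each end of an empty island of length $\ell$ is filled at rate
$$\lambda\,(1+a\,\ell^{-\sigma}),\qquad a\ge0 .$$
In our notation, $\delta=1$, $\beta(1,\ell)=\lambda(1+a\ell^{-\sigma})$ for $\ell\ge2$, and $\beta(1,1)=2\lambda(1+a)$. Conditions (A1)–(A3) hold for $\lambda>0$, and $F(r)=\lambda ar^{-\sigma}$ for $r\ge2$.

The density is nondecreasing in $\lambda$. The process lies between the ordinary contact processes with rates $\lambda$ and $\lambda(1+a)$ per neighbor. So it has a critical point $0<\lambda_c<\infty$, and the theorem gives the following.

**Corollary.** *For every $\sigma>1$ and $a\ge0$, the density $\rho(\lambda)$ is continuous on $(0,\infty)$. In particular $\rho(\lambda_c)=0$. For every $\lambda>\lambda_c$, a single particle survives with positive probability.*

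This proves the continuity predicted in Ref. [6].

The first-order behavior reported there for $\sigma<1$ indicates that the exponent $1$ in (A4) cannot be lowered. A solvable model points the same way. Liggett's process [17], with $\delta=1$ and $\beta(l,r)=\lambda(1/l+1/r)^p$, has a force of order $1/r$ and a density jump for $p>2$. It allows births at a distance, however, so it lies outside our class.

## VII. A cooperative nearest-neighbor process

For nearest-neighbor rates, $F(r)=0$ when $r\ge2$. The theorem thus covers every attractive, reflection-symmetric nearest-neighbor spin system with an absorbing empty state that satisfies (A3), however nonlinear its rates.

As an example, let an empty site be filled at rate $\lambda$ per occupied neighbor. Let a particle die at rate $1$ if it has an occupied neighbor, and at rate $1+h$ if it is isolated. The mean-field equation is
$$\dot u=u\,\big[2\lambda(1-u)-1-h(1-u)^2\big].$$
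For $h>1$, its active branch appears at $\lambda=\sqrt h$ with the positive density $1-h^{-1/2}$. The predicted jump approaches one as $h\to\infty$.

On the lattice, comparison with contact processes shows that there is a transition for every $h\ge0$. By the theorem, this transition is continuous for every $h$.

## VIII. Conclusions

In the class (A1)–(A4), a fluctuating active phase cannot end in a jump of the density, and it cannot coexist with an absorbing phase that resists finite seeds. The random-walk behavior of a wall, which was an assumption in Ref. [1], follows here from positivity of the density. At a putative first-order point, a wall would cover a distance $r$ within time $r^{2+o(1)}$. Over that time a force $r^{-\sigma}$ with $\sigma>1$ changes the law of its motion only negligibly. This is why the impossibility of first-order transitions extends from exponential to algebraic forces.

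The theorem does not cover every model discussed in Ref. [1]. The proof needs monotonicity, reflection symmetry, and screening by single particles. It therefore does not apply to the triplet creation process with diffusion or to the annihilation/fission process. We have also not treated $\sigma\le1$, nor shown that the critical exponents are those of directed percolation.
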